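\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{clm}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\sel}{\mathbf{s}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Pol}{\operatorname{Pol}}

\begin{document}
\title[Undecidability of implicit reducibility]{Undecidability of implicit reducibility for operations on a finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operation is implicitly reducible to a set $\Sigma$ of operations, in the sense of Kuznetsov, if it can be obtained from $\Sigma$ by repeatedly composing operations and passing to the unique solution of a system of equations in one unknown. We prove that on every finite set with at least four elements there is a finite $\Sigma$ for which implicit reducibility to $\Sigma$ is undecidable. On sets with at least fifteen elements the corresponding completeness problem is also undecidable, and there are continuum many maximal implicitly closed clones.
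\end{abstract}

\maketitle

\section{Introduction}

New operations can be obtained from given ones by solving equations as well as by composition. Kuznetsov~\cite{Kuz} introduced three notions of expressibility based on this idea. Let $\Sigma$ be a set of operations on a $k$-element set $A$. An operation $f$ is \emph{implicitly expressible} over $\Sigma$ if $z=f(\xx)$ is equivalent to a system of equations between $\Sigma$-terms in the variables $\xx,z$. It is \emph{implicitly reducible} to $\Sigma$ if it is reached by a finite sequence of such definitions, each of which may use the operations defined earlier. It is \emph{parametrically expressible} if the system is allowed to contain further, existentially quantified variables. Together with the clone $\langle\Sigma\rangle$ generated by $\Sigma$, the three resulting sets form a chain
\[
\langle\Sigma\rangle\subseteq I(\Sigma)\subseteq[\Sigma]\subseteq P(\Sigma).
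\]

Much is known about the second and fourth members of this chain. There are only finitely many sets $P(\Sigma)$; this is due to Kuznetsov~\cite{Kuz} for $k=2$, to Danil'chenko~\cite{Dan} for $k=3$, and to Burris and Willard~\cite{BW} in general. Kasim-Zade~\cite{KZ} proved that $I(\Sigma)=P(\Sigma)$ if $k=2$, so the three notions coincide for Boolean functions. For $k\ge3$ Marchenkov~\cite{Mar} showed that there are continuum many sets $I(\Sigma)$. For $k=3$, criteria for $I(\Sigma)$ to contain all operations were found by Orekhova~\cite{Ore} and Starostin~\cite{Sta}.

If $\Sigma$ is finite, then membership in $\langle\Sigma\rangle$ and in $I(\Sigma)$ can be decided by listing the term operations of one fixed arity. Membership in $P(\Sigma)$ is an instance of primitive positive definability on a finite set, which is decidable by the Galois theory of relations and operations~\cite{Gei}. Neither argument applies to $[\Sigma]$, since the arities of the intermediate operations are not bounded in advance. Let us call $\Sigma$ \emph{complete} if $[\Sigma]$ contains all operations on $A$.

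\medskip
\noindent
{\bf Question.}
Is implicit reducibility on a finite set decidable? Is there an effective criterion for completeness, or a finite list of maximal incomplete sets?
\medskip

For $k=2$ the answers are positive by the results just quoted. We know of no earlier answer for any $k\ge3$.

We show that in general the answers are negative. For every $k\ge4$ there is a finite $\Sigma$ such that $[\Sigma]$ is a complete recursively enumerable set (Theorem~\ref{thm-four}). For every $k\ge15$ completeness of finite sets is undecidable, and there are continuum many maximal incomplete sets (Theorem~\ref{thm-complete}). The first question remains open only for $k=3$, and the second for $3\le k\le14$.

The proofs exploit the following feature of nested definitions. A system that defines an auxiliary operation $p(\xx,z)$ must be uniquely solvable for all values of $z$, even if $p$ is later used at a single value of $z$. Each level of nesting therefore supplies a new universally quantified variable, and we use these variables as the vertices of a growing graph. Bound variables serve as unbounded memory over a finite set also in Loader's proof~\cite{Loa} that $\lambda$-definability is undecidable. Our rules for enlarging graphs are essentially tuple-generating dependencies, whose ability to encode computations is well known~\cite{BV}.

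Section~3 contains what we need about these rules. In Section~4 we translate them into operations on fifteen elements. Section~5 refines part of the construction so that four elements suffice.

\section{Preliminaries}

Throughout, $A$ is a finite set with $k\ge2$ elements and $\cl O_A$ is the set of all operations on $A$ of positive arity. A \emph{clone} is a subset of $\cl O_A$ that is closed under composition and includes all projections. We denote projections by the corresponding variables, and regard constants as constant operations.

For $\Sigma\subseteq\cl O_A$, an $n$-ary operation $h$ belongs to $I(\Sigma)$ if there are $(n+1)$-ary operations $g_i,g_i'\in\langle\Sigma\rangle$ such that for every $\xx\in A^n$ the system
\begin{equation}\label{system}
g_i(\xx,z)=g_i'(\xx,z)\qquad(i=1,\dots,m)
\end{equation}
has the unique solution $z=h(\xx)$. The $g_i$ and $g_i'$ are the \emph{sides} of the system. We always assume $g_i\ne g_i'$. The operation $\xx\mapsto g(\xx,h(\xx))$ will be written $g(\xx,h)$. Put
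\[
\Sigma_0=\langle\Sigma\rangle,\qquad
\Sigma_{j+1}=\langle I(\Sigma_j)\rangle,\qquad
[\Sigma]=\bigcup_j\Sigma_j.
\]
A clone $\cl C$ is \emph{implicitly closed} if $I(\cl C)=\cl C$. Thus $[\Sigma]$ is the least implicitly closed clone containing $\Sigma$. A \emph{maximal} implicitly closed clone is one that is maximal among those different from $\cl O_A$. We abbreviate ``recursively enumerable'' to r.e.; an r.e.\ set is \emph{r.e.-complete} if every r.e.\ set is many-one reducible to it.

\begin{proposition}\label{basic}\leavevmode
\begin{enumerate}
\item[(i)] For finite $\Sigma$, membership in $\Sigma_j$ is decidable, uniformly in $\Sigma$ and $j$. Hence membership in $[\Sigma]$ and completeness of $\Sigma$ are r.e.\ properties.
\item[(ii)] If $[\Sigma]$ contains all binary operations with values in some fixed two-element subset of $A$, then $\Sigma$ is complete.
\item[(iii)] Every incomplete set lies in a maximal implicitly closed clone.
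\end{enumerate}
\end{proposition}

\begin{proof}
(i) For a clone $\cl C$, the $n$-ary part of $I(\cl C)$ can be computed from the $(n+1)$-ary part of $\cl C$. The set $I(\cl C)$ is closed under permuting, identifying and adding variables, and there are only $d=k^{k^n}$ operations of arity $n$. So the $n$-ary part of $\langle I(\cl C)\rangle$ is the closure of the projections under the $d$-ary members of $I(\cl C)$. Now use induction on $j$. For completeness, recall that $\cl O_A$ is generated by its binary members.

(ii) The given operations generate all operations with values in the two-element set. These include both constants and the characteristic function of the graph of any $h\in\cl O_A$. Hence one equation defines $h$.

(iii) The union of a chain of implicitly closed clones is implicitly closed. Since $\cl O_A$ is finitely generated, Zorn's lemma applies.
\end{proof}

For a nonempty relation $R$ on $A$, let $\Pol R$ be the clone of operations preserving $R$.

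\begin{proposition}\label{related}
If $\Sigma$ is finite and $[\Sigma]$ is an intersection of implicitly closed clones of the form $\Pol R$, then $[\Sigma]$ is recursive.
\end{proposition}

\begin{proof}
The clone $\Pol R$ is implicitly closed if and only if the $|R|$-ary members of $I(\Pol R)$ preserve $R$, and this is decidable. Searching through all $R$, we can therefore enumerate the complement of $[\Sigma]$.
\end{proof}

Every clone on $A$ that contains a Mal'cev operation or a near-unanimity operation has the form $\Pol R$ (see~\cite{AMM}). Thus $[\Sigma]$ is recursive whenever $\Sigma$ is finite and $[\Sigma]$ contains such an operation.

\section{Rules for enlarging graphs}

By a \emph{graph} we mean a simple undirected graph, possibly empty or infinite, whose vertices carry colours from a fixed set $\{1,\dots,q\}$, $q\ge2$. Homomorphisms preserve edges and colours.

A \emph{rule} is a pair $(H,H^+)$ where $H$ is a finite graph, and $H^+$ is either the symbol $\bot$ or a graph obtained from $H$ by adding one vertex and some edges at that vertex. The rule can be \emph{applied} to a finite graph $G$ along any homomorphism $\eta\colon H\to G$. If $H^+=\bot$, the result is $G^+=\bot$. Otherwise $G^+$ is obtained from $G$ by adding a vertex that has the colour of the new vertex of $H^+$ and is adjacent to the $\eta$-images of its neighbours. In this case $\eta$ has a natural extension $\eta^+\colon H^+\to G^+$.

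A set $\cl R$ of rules \emph{refutes} $G$ if some finite sequence of applications leads from $G$ to $\bot$. It then also refutes every finite graph containing $G$. A graph $\Gamma$ is a \emph{model} of $\cl R$ if, whenever $(H,H^+)\in\cl R$ and $\eta\colon H\to\Gamma$ is a homomorphism, we have $H^+\ne\bot$ and $\eta$ extends to a homomorphism $H^+\to\Gamma$.

\begin{lemma}\label{machine}
For a suitable $q$ there are an r.e.-complete set $K\subseteq\mathbb N$, a finite set $\cl M$ of rules, and computable sequences of finite graphs $G_n$ and rules $r_n$ with the following properties.
\begin{enumerate}
\item[(i)] If $n\in K$, then $\cl M$ refutes $G_n$, and $\cl M\cup\{r_n\}$ refutes the empty graph.
\item[(ii)] If $n\notin K$, then $\cl M\cup\{r_n\}$ has a model containing $G_n$.
\item[(iii)] $\cl M$ contains a rule $r_*=(H,H^+)$ with $H$ empty and $H^+\ne\bot$.
\end{enumerate}
Moreover, there are sets of rules $\cl R_Z$ $(Z\subseteq\mathbb N)$, each of which has a model, such that $\cl R_Z\cup\cl R_{Z'}$ refutes the empty graph whenever $Z\ne Z'$.
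\end{lemma}

\begin{proof}
A configuration of a deterministic two-counter machine is a triple $(s,i,j)$, where $s$ is one of finitely many states and $i,j\in\mathbb N$. A step changes the state, and changes each counter by at most one, in a way that depends only on $s$ and on which counters are zero. By Minsky's theorem~\cite[Chapter~14]{Min} there is such a machine for which the set $K$ of all $n$ such that the run from $(s_0,n,0)$ reaches the halting state is r.e.-complete.

For a set $C$ of configurations, let $\Gamma(C)$ consist of two infinite paths $L_0,L_1,\dots$ and $R_0,R_1,\dots$ together with the vertices $(s,i,j)\in C$, where $(s,i,j)$ is adjacent to $L_i$ and $R_j$. A configuration is coloured by its state. Each path has four colours of its own: one for the initial vertex, and three that record the index modulo $3$ of the other vertices.

All graphs in the following rules are induced subgraphs of graphs $\Gamma(C)$, taken up to isomorphism. Let $\cl M_0$ consist of the rules that add $L_0$ to the empty graph and $L_{i+1}$ to $\{L_i\}$, and of the same rules for the second path. Let $\cl M$ consist of $\cl M_0$, the rule $(H,\bot)$ where $H$ is one vertex of the halting colour, and the rules that add $(s',i',j')$ to
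\begin{equation}\label{body}
\{L_i,L_{i'},R_j,R_{j'},(s,i,j)\},
\end{equation}
where $(s',i',j')\neq(s,i,j)$ is the successor of $(s,i,j)$. These graphs have at most six vertices, so $\cl M$ is finite. Let $G_n$ be induced on $\{L_0,\dots,L_n,R_0,(s_0,n,0)\}$, and let $r_n$ be the rule that adds $(s_0,n,0)$ to the rest of $G_n$.

The rules of $\cl M_0$ build arbitrarily long initial segments of the paths, and the other rules then follow the run of the machine. This gives (i), and (iii) is clear.

For (ii), let $C$ be the run from $(s_0,n,0)$. A homomorphism from (\ref{body}) to $\Gamma(C)$ sends $(s,i,j)$ to some $(s,l,m)\in C$. The colours force $L_i\mapsto L_l$ and $L_{i'}\mapsto L_{l+i'-i}$, with $l=0$ if and only if $i=0$. The same holds for the second path. So the successor of $(s,l,m)$ provides the required extension. The first graph of $r_n$ maps to $\Gamma(C)$ only by inclusion, and the remaining rules clearly hold. Thus $\Gamma(C)$ is a model.

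Finally, put $\cl R_Z=\cl M_0\cup\{r_n:n\in Z\}\cup\{(G_n,\bot):n\notin Z\}$. This set has the model $\Gamma(\{(s_0,n,0):n\in Z\})$. If $Z\ne Z'$, then $\cl R_Z\cup\cl R_{Z'}$ contains both $r_n$ and $(G_n,\bot)$ for some $n$.
\end{proof}

To pass from graphs to relations we use the following notion. A \emph{row} of $G$ is a pair $(i,J)$ where either $1\le i\le q$ and $J$ is the set of all vertices of colour $i$, or $i=q+1$ and $J$ is an independent set. Let $\Row(G)$ be the set of rows, and put $\Row(\bot)=\emptyset$.

\begin{lemma}\label{rows}\leavevmode
\begin{enumerate}
\item[(i)] A map $\eta\colon V(H)\to V(G)$ is a homomorphism if and only if $(i,\eta^{-1}J)\in\Row(H)$ for all $(i,J)\in\Row(G)$.
\item[(ii)] Let $G^+\ne\bot$ result from applying $(H,H^+)$ to $G$ along $\eta$, and let $J\subseteq V(G^+)$. Then $(i,J)\in\Row(G^+)$ if and only if $(i,J\cap V(G))\in\Row(G)$ and $(i,(\eta^+)^{-1}J)\in\Row(H^+)$.
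\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the rows with $i\le q$ express that $\eta$ preserves colours. The others express that no edge is mapped into an independent set, that is, that $\eta$ preserves edges. Part (ii) is immediate from the definition of $G^+$.
\end{proof}

\section{Completeness and maximal clones}

The aim of this section is to prove the following.

\begin{theorem}\label{thm-complete}
Let $A$ be a finite set with at least $15$ elements.
\begin{enumerate}
\item[(i)] The set of all finite complete subsets of $\cl O_A$ is r.e.-complete.
\item[(ii)] There are $2^{\aleph_0}$ maximal implicitly closed clones on $A$.
\end{enumerate}
\end{theorem}

Choose pairwise disjoint subsets
\[
O=\{0,1,2,a,b\},\quad O'=\{0',1',2',a',b'\},\quad\{\omega\},\quad\Delta=\{c,\tilde c,d,e\}
\]
of $A$, and put $S=\{c,\tilde c\}$ and $D=\{c,d,e\}$. For $X\subseteq D^n$ and $\xx\in A^n$ we write $\xx\in X$ if this is true after every $\tilde c$ in $\xx$ is replaced by $c$.

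We first encode graphs by relations on $D$. For $1\le i\le q+1$ let $s_0(i)=c$, and for $1\le j\le q$ let $s_j(i)$ be $c$, $e$ or $d$ according as $i<j$, $i=j$ or $i>j$. Put
\begin{align*}
Y_j&=\{(s_0(i),\dots,s_j(i)):1\le i\le q+1\}\qquad(0\le j\le q),\\
X(G)&=\{(s_0(i),\dots,s_q(i),\chi_J):(i,J)\in\Row(G)\},
\end{align*}
where $\chi_J\in D^{V(G)}$ equals $c$ on $J$ and $d$ elsewhere. Thus $Y_0=\{c\}$, the empty graph is encoded by $Y_q$, and $X(\bot)=\emptyset$.

Fix a set $\cl R$ of rules. The \emph{pairs} of $\cl R$ are the pairs $(Y_{j-1},Y_j)$ for $1\le j\le q$ and $(X(H),X(H^+))$ for $(H,H^+)\in\cl R$. Let $(B,B^+)$ be a pair with $B\subseteq D^m$, and let $X\subseteq D^n$. If $\xx_\eta=(x_{\eta(1)},\dots,x_{\eta(m)})$ lies in $B$ for all $\xx\in X$, we say that
\begin{equation}\label{step}
X^+=\{(\xx,u):\xx\in X,\ (\xx_\eta,u)\in B^+\}
\end{equation}
is obtained from $X$ by a \emph{step}.

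\begin{lemma}\label{relations}\leavevmode
\begin{enumerate}
\item[(i)] If $\cl R$ refutes the empty graph, then a finite sequence of steps leads from $Y_0$ to an empty relation.
\item[(ii)] If $\cl R$ has a model, then there are a nonempty set $T$ and a set $V\subseteq D^T$ containing the constant $c$ with the following property. For every pair $(B,B^+)$ and every tuple $\mu$ of members of $V$ with all its values in $B$, there is $\mu^+\in V$ such that $(\mu,\mu^+)$ has all its values in $B^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first $q$ steps lead to $Y_q$. By Lemma~\ref{rows}, every application of a rule gives a step from $X(G)$ to $X(G^+)$.

(ii) Let $\Gamma$ be a model and $T=\Row(\Gamma)$. Let $V$ consist of $s_0,\dots,s_q$, viewed as functions of $(i,J)$, and the functions $\bar v\colon(i,J)\mapsto\chi_J(v)$ for the vertices $v$ of $\Gamma$.

We show by induction that $(s_0,\dots,s_j)$ is the only tuple from $V$ with all its values in $Y_j$. For $j=0$, note that all members of $V$ except $s_0$ have value $d$ at $(q+1,\emptyset)$. For $j\ge1$ the first $j$ components are $s_0,\dots,s_{j-1}$, so the last one equals $c$ exactly at the rows with $i<j$. This excludes $s_l$ for $l\ne j$. It also excludes $\bar v$, which equals $c$ at $(q+1,\{v\})$. The pairs $(Y_{j-1},Y_j)$ are thereby settled.

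If $\mu$ has all its values in $X(H)$, then it begins with $s_0,\dots,s_q$. Each further component omits the value $e$ and takes the value $d$, so it has the form $\bar v$. By Lemma~\ref{rows}(i) these vertices define a homomorphism $H\to\Gamma$. Its extension to $H^+$ provides $\mu^+$.
\end{proof}

Next we define some partial operations with values in $O$, which we call \emph{schemes}. Each is given by a value and a list of requirements, and is defined where the requirements hold. The last two are defined for every pair $(B,B^+)$, and $\yy=(y_1,\dots,y_m)$ has the arity of $B$.
\begin{itemize}
\item $\alpha(y_1)$ has value $1$ and no requirements.
\item $\tau(y_1,p)$ has value $a$ and requires $p=b$.
\item $\lambda(\yy,u,\ell)$ requires $\ell\in\{0,1,2\}$. Its value is $3-\ell$ if $\ell\ne0$ and $(\yy,u)\in B^+$, and $0$ otherwise.
\item $\sigma(\yy,u,\ell,p)$ has the value
\[
\begin{cases}
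a&\text{if $\ell\ne0$ and $(\yy,u)\in B^+$,}\\
b&\text{if $\ell\ne0$ and $u=a$,}\\
0&\text{otherwise.}
\end{cases}
\]
It requires that $\ell\in\{0,1,2\}$ and $p\in\{0,b\}$, that $\yy\in B$ if $\ell\ne0$, and that $p=b$ if the value is $a$.
\end{itemize}
The \emph{code} $\hat\varphi$ of a scheme $\varphi$ is the following total operation. If $y_1\notin S$, it equals $0'$. If $y_1\in S$, it equals $v'$ where $\varphi$ is defined with value $v$, and $0$ where $\varphi$ is undefined. Let $\iota(v)=v'$ for $v\in O$, and $\iota(v)=\omega$ otherwise. Since $\iota$ omits the value $0$, the equation $\iota(z)=\hat\varphi(y_1,\dots)$ says that $z=0$ if $y_1\notin S$, and that $\varphi(y_1,\dots)$ is defined and equal to $z$ if $y_1\in S$.

For each $g\colon A^2\to\{\omega,0'\}$ put
\[
W_g(y,t,x_1,x_2)=
\begin{cases}
g(x_1,x_2)&\text{if $y\in S$ and $t=a$,}\\
\omega&\text{otherwise.}
\end{cases}
\]
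Let $\Sigma(\cl R)$ consist of $\iota$, the codes of all schemes, and all $W_g$.

\begin{lemma}\label{lower15}
If $\cl R$ refutes the empty graph, then $\Sigma=\Sigma(\cl R)$ is complete.
\end{lemma}

\begin{proof}
The constant $0'=\hat\alpha(\iota(x))$ lies in $[\Sigma]$, and so does the constant $0$, which is defined by $\iota(z)=0'$. Fix a sequence of steps from $Y_0$ to an empty relation.

Every relation $X$ in the sequence has a \emph{label} $\ell_X\in[\Sigma]$, that is, an operation with values in $\{0,1,2\}$ that is nonzero exactly on $X$. Indeed, $\ell_{Y_0}$ is defined by $\iota(z)=\hat\alpha(x_1)$, and for a step (\ref{step}) the equation $\iota(z)=\hat\lambda(\xx_\eta,u,\ell_X(\xx))$ defines $\ell_{X^+}$.

Going backwards through the sequence, we now find $p_X\in[\Sigma]$ such that
\begin{equation}\label{witness}
p_X(\xx,z)=
\begin{cases}
b&\text{if $\xx\in X$ and $z=a$,}\\
0&\text{otherwise}
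\end{cases}
\qquad(z\in\{0,a,b\}).
\end{equation}
For the empty relation take the constant $0$. For a step (\ref{step}) consider the equation
\[
\iota(z)=\hat\sigma\bigl(\xx_\eta,u,\ell_X(\xx),p_{X^+}(\xx,u,z)\bigr).
\]
The value of $\sigma$ does not depend on $p$, so there is only one candidate for $z$, and it lies in $\{0,a,b\}$. It equals $a$ exactly when $(\xx,u)\in X^+$. Hence all requirements hold at this candidate. The equation thus defines an operation $p_X(\xx,u)$, and this operation satisfies (\ref{witness}).

The equation $\iota(z)=\hat\tau(x,p_{Y_0}(x,z))$ now defines a unary operation $t$ that equals $a$ on $S$. Choose $g$ with $g(x_1,x_2)=0'$ if and only if $x_1=c$. Then $W_g(z,t(z),z,z)=0'$ defines the constant $c$. So $[\Sigma]$ contains $W_g(c,t(c),x_1,x_2)=g(x_1,x_2)$ for every $g$, and Proposition~\ref{basic}(ii) applies.
\end{proof}

\begin{lemma}\label{upper15}
If $\cl R$ has a model, then $\Sigma(\cl R)$ is not complete.
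\end{lemma}

\begin{proof}
Take $T$ and $V$ from Lemma~\ref{relations}(ii). A map $\xi\colon T\to A^n$ is \emph{admissible} if each of its components belongs to $V$ or has no values in $\Delta$. Let $E=A\setminus\{a,\tilde c,d,e\}$, and for $\xx\in E^n$ let $\xx^*$ result from replacing each $c$ by $\tilde c$.

Call an $n$-ary operation $f$ \emph{flat} if it has no values in $\Delta$, is constant on $(A\setminus S)^n$, and satisfies the following conditions.
\begin{enumerate}
\item[(F1)] If $f(\xx)\in\{1,2\}$, and $\xx'$ agrees with $\xx$ wherever $x_i\in\Delta$, then $f(\xx')=f(\xx)$.
\item[(F2)] For every admissible $\xi$, the function $f\circ\xi$ has a value outside $\{a,b\}$.
\item[(F3)] $f(\xx^*)=f(\xx)$ for all $\xx\in E^n$.
\end{enumerate}
The value of a flat operation on $(A\setminus S)^n$ is its \emph{base value}. Let $\cl S$ consist of the operations $x_j$, the operations $\iota(x_j)$, and the flat operations. An operation is \emph{coded} if it equals $\hat\varphi(g_1,\dots,g_m)$ for a scheme $\varphi$ and some $g_i\in\cl S$. Let $\cl C$ consist of the $x_j$, the $\iota(x_j)$, and the flat operations $f$ such that
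\begin{itemize}
\item $f$ is coded if its base value is in $O'$, and
\item $\iota\circ f$ is coded if the base value of $f$ is in $O$.
\end{itemize}
The constant $c$ is not in $\cl C$. So it suffices to prove that $\cl C$ is an implicitly closed clone containing $\Sigma(\cl R)$.

\begin{clm}\label{clone15}
$\cl S$ and $\cl C$ are clones containing $\Sigma(\cl R)$. Substituting members of $\cl S$ into a flat member of $\cl C$ yields a member of $\cl C$.
\end{clm}

By (F2) for constant $\xi$, a flat operation does not take the value $a$ on $E^n$. Hence every $g\in\cl S$ satisfies
\begin{equation}\label{star}
g(\xx)\in E\quad\text{and}\quad g(\xx^*)=g(\xx)^*\qquad(\xx\in E^n).
\end{equation}
Also, the only members of $\cl S$ that have a value in $\Delta$ are the projections. These two facts show that substituting members of $\cl S$ into a flat operation gives a flat operation with the same base value.

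If $f$ is flat, then $\iota\circ f$ is flat, because (F1) and (F2) are trivial for it. Its base value is never in $O$, and is in $O'$ only if that of $f$ is in $O$. Further, $\iota(\iota(x_j))$ is the constant $\omega$. The closure statements follow. Finally, the operations $\hat\varphi$ and $W_g$ omit the values $1,2,a,b$ and satisfy (F3). They are flat with base values $0'$ and $\omega$, respectively, and so lie in $\cl C$.

\medskip

From now on let $h$ be defined by a system (\ref{system}) with sides in $\cl C$.

\begin{clm}\label{shape15}
Either $h$ is one of $x_j$, $\iota(x_j)$, $\omega$, or one of the following holds:
\begin{enumerate}
\item[(a)] $h=g(\xx,h)$ for a flat $g\in\cl C$;
\item[(b)] $\iota\circ h=g(\xx,h)$ for a coded $g$.
\end{enumerate}
\end{clm}

If some side is $z$, then inspection of the opposite side gives one of the first four alternatives; note that $\omega$ is the only fixed point of $\iota$. Suppose that no side is $z$. Consider the system at $\xx=(\omega,\dots,\omega)$, and let $v$ be its solution. By (F3) no side distinguishes $z=c$ from $z=\tilde c$, so $v\notin S$. No side distinguishes two values of $z$ outside $O\cup S$. Hence $v\in O$.

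Since $z=\omega$ is not a solution, some equation has the form $\iota(z)=g$. Here $g(\omega,\dots,\omega,v)=v'$, so $g$ is neither $x_j$ nor $\iota(x_j)$. Thus $g$ is flat with base value in $O'$, and (b) holds.

\begin{clm}\label{flat15}
In cases {\rm(a)} and {\rm(b)} the operation $h$ is flat.
\end{clm}

In both cases $h$ has no values in $\Delta$ and is constant on $(A\setminus S)^n$. For (b) this holds because codes omit the value $\omega$, so that $h$ has its values in $O$. In particular, $(\xi,h\circ\xi)$ is admissible whenever $\xi$ is.

Condition (F3) will follow from (F2). Indeed, if $\xx\in E^n$, then (F2) gives $h(\xx)\in E\setminus\{c\}$. By (\ref{star}) the system then holds at $(\xx^*,h(\xx))$, whence $h(\xx^*)=h(\xx)$.

In case (a), conditions (F1) and (F2) pass directly from $g$ to $h$.

In case (b), write $g$ as a code $\hat\varphi$ with members of $\cl S$ substituted for its variables. We denote these $(n+1)$-ary operations by the names $y_i,u,\ell,p$ of the variables they replace. If $y_1$ is not one of the projections $x_j$, then $h=0$ and we are done. Otherwise the requirements of $\varphi$ hold at $(c,\dots,c,h(c,\dots,c))$. It follows that each of $\ell$ and $p$, if present, is flat or equal to $z$.

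For $\varphi=\alpha$ both conditions are clear. Let $\varphi=\lambda$. Then (F2) is trivial. If $h(\xx)\ne0$, then $\ell(\xx,h(\xx))=3-h(\xx)$, so $\ell\ne z$ and $\ell$ is flat. The $y_i$ and $u$ take values in $\Delta$ at this point, so they are projections onto coordinates with $x_j\in\Delta$. Thus (F1) for $h$ follows from (F1) for $\ell$.

For $\varphi=\tau$ and $\varphi=\sigma$, condition (F1) is trivial. We first observe that
\begin{equation}\label{nota}
\text{there is no admissible $\xi$ such that $h\circ\xi$ is constantly $a$.}
\end{equation}
Otherwise $p\circ(\xi,h\circ\xi)$ would be constantly $b$, which is impossible both for $p=z$ and for flat $p$. This settles $\varphi=\tau$.

Let $\varphi=\sigma$, and suppose that $\xi$ is admissible and $h\circ\xi$ has all its values in $\{a,b\}$. Write $\bar f=f\circ(\xi,h\circ\xi)$ for $f\in\cl S$. Then $\bar\ell$ has its values in $\{1,2\}$, so $\ell$ is flat. Moreover, $\bar\yy$ has its values in $B$, so each $y_i$ is a projection onto a component of $\xi$ that lies in $V$.

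The function $\bar u$ has its values in $\Delta\cup\{a\}$. It is not in $V$, by (\ref{nota}). Hence it is constantly $a$, and $h\circ\xi$ is constantly $b$. So $u$ is not $z$, is not of the form $\iota(\cdot)$, and by (F2) is not flat. Therefore $u=x_j$, where $\xi_j$ is constantly $a$.

Choose $\mu^+\in V$ such that $(\bar\yy,\mu^+)$ has its values in $B^+$, and let $\zeta$ arise from $\xi$ by replacing $\xi_j$ with $\mu^+$. The maps $(\xi,h\circ\xi)$ and $(\zeta,h\circ\zeta)$ differ only in components in which the first has no values in $\Delta$. So $\bar\yy$ is unchanged, and by (F1) so is $\bar\ell$. Consequently $h\circ\zeta$ is constantly $a$. This contradicts (\ref{nota}) and proves Claim~\ref{flat15}.

\medskip

In case (a), Claim~\ref{clone15} now gives $h=g(\xx,h)\in\cl C$. In case (b), $h$ has its values in $O$ and $\iota\circ h=g(\xx,h)$ is coded, so again $h\in\cl C$.
\end{proof}

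\begin{proof}[Proof of Theorem~\ref{thm-complete}]
(i) The finite set $\Sigma(\cl M\cup\{r_n\})$ is computable from $n$. By Lemmas~\ref{machine}, \ref{lower15} and~\ref{upper15}, it is complete if and only if $n\in K$. Now apply Proposition~\ref{basic}(i).

(ii) Each $\Sigma(\cl R_Z)$ is incomplete, so it lies in a maximal implicitly closed clone. These clones are pairwise distinct, because $\Sigma(\cl R_Z)\cup\Sigma(\cl R_{Z'})=\Sigma(\cl R_Z\cup\cl R_{Z'})$ is complete for $Z\ne Z'$. There are at most $2^{\aleph_0}$ clones, since $\cl O_A$ is countable.
\end{proof}

\section{Implicit reducibility on sets with at least four elements}

\begin{theorem}\label{thm-four}
Let $A$ be a finite set with at least $4$ elements.
\begin{enumerate}
\item[(i)] There is a finite $\Sigma\subseteq\cl O_A$ such that $[\Sigma]$ is r.e.-complete.
\item[(ii)] There is $f\in\cl O_A$ such that the set of all finite $\Sigma$ with $f\in[\Sigma]$ is r.e.-complete.
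\end{enumerate}
\end{theorem}

In view of Propositions~\ref{basic}(i) and~\ref{related}, this has the following consequence.

\begin{corollary}
If $|A|\ge4$, then there is a finite $\Sigma\subseteq\cl O_A$ such that $\Sigma_j\ne\Sigma_{j+1}$ for all $j$, and $[\Sigma]$ is not an intersection of implicitly closed clones of the form $\Pol R$.
\end{corollary}

In Section~4 the different kinds of operations were told apart by their ranges. Here we tell them apart by their behaviour at special values of some additional variables. The terms \emph{scheme}, \emph{code}, \emph{admissible} and \emph{flat} will be redefined accordingly.

Let $A=\{0,1,\dots,k-1\}$ and $\Delta=A\setminus\{0,1,2\}$. Let $\rho$, $\iota$ and $\nu$ be the unary operations that fix every element of $\Delta$, send $0$ and $1$ to $0$, and satisfy
\[
\rho(2)=2,\qquad\iota(2)=1,\qquad\nu(2)=0.
\]
The set $U=\{\mathrm{id},\rho,\iota,\nu\}$ is closed under composition.

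Choose $r$ with $\binom r3\ge q+4$ and an uncoloured graph on $\{1,\dots,r\}$ with no nontrivial automorphism; three paths of different lengths joined at one end will do. Let $N$ be the set of its edges and one-element subsets. Let $t_1,t_2,t_3,w_1,\dots,w_{q+1}$ be distinct three-element subsets. These sets and the members of $N$ are called \emph{worlds}. We identify a world with the tuple in $\{2,3\}^r$ that has entry $3$ exactly at its elements. For a finite graph $G$ put
\[
X_i(G)=\bigl\{\xx\in\{2,3\}^{V(G)}:(i,\{v:x_v=3\})\in\Row(G)\bigr\},
\]
and let $X_i(\bot)=\emptyset$. We write $\mathbf 2$ for a tuple all of whose entries are $2$.

A \emph{scheme} now has values in $\{0,2\}$, and its first $r$ variables form a tuple $\sel$. If $\sel$ is not a world, the scheme has value $0$ and no requirements. The following schemes have no requirements at all:
\begin{itemize}
\item $\alpha(\sel)=2$ if and only if $\sel\in N\cup\{w_1,\dots,w_{q+1}\}$;
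\item $\beta(\sel)=2$ if and only if $\sel\in N\cup\{t_1\}$;
\item for $w\in N$: $\pi_w(\sel,u,\ell,z)=2$ if and only if $\sel=w$, $u=\ell=2$ and $z\ne2$.
\end{itemize}
Fix a set $\cl R$ of rules containing $r_*$. There is a scheme $\lambda(\sel,\yy,\ell)$ for every graph $H$ with one or two vertices, and a scheme $\sigma(\sel,\yy,u,\ell,p)$ for every $(H,H^+)\in\cl R$. In both, $\yy$ is indexed by $V(H)$. The table shows when the value is $2$.
\[
\begin{array}{c|l|l}
\sel&\lambda&\sigma\\\hline
\text{in }N&\yy=\mathbf 2,\ \ell=2&\yy=\mathbf 2,\ u=\ell=p=2\\
t_1&\text{never}&u=2\\
t_2&\ell\ne2&\ell\ne2\\
t_3&\text{never}&u\ne2\\
w_i&\ell=2,\ \yy\in X_i(H)&\ell=2,\text{ and }u=2\text{ or }(\yy,u)\in X_i(H^+)
\end{array}
\]
In the last entry, $\ell=2$ is needed in both cases. Both $\lambda$ and $\sigma$ require $\ell=0$ at $t_1$. In addition, $\sigma$ has the following requirements:
\begin{itemize}
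\item at $t_1$: if $u=2$, then $p=2$;
\item at $t_3$: if $u\ne2$, then $p=0$;
\item at $w_i$: if $\ell=2$, then $\yy\in X_i(H)$; if $\ell=2$ and $(\yy,u)\in X_i(H^+)$, then $p=2$.
\end{itemize}

The \emph{code} $\hat\varphi$ equals $\iota\circ\varphi$ where $\varphi$ is defined, and $2$ elsewhere. The two equations
\[
z=\rho(z),\qquad\iota(z)=\hat\varphi(\dots)
\]
say that $\varphi(\dots)$ is defined and equal to $z$. We abbreviate them by $z\doteq\varphi(\dots)$. Let $\Theta(\cl R)$ consist of $U$ and the codes of all schemes.

Let $G$ be a finite graph, and let $\xx$ be indexed by $V(G)$. Start with the operation defined by $z\doteq\alpha(\sel)$. For each vertex and each edge of $G$ in turn, pass from the current operation $\ell$ to the one defined by $z\doteq\lambda(\sel,\yy,\ell)$, where $H$ is that vertex or edge and $\yy$ lists its variables. This produces $\ell_G(\sel,\xx)\in[\Theta(\cl R)]$ such that
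\[
\ell_G(t_1,\xx)=0,\qquad
\ell_G(w_i,\xx)=2\iff\xx\in X_i(G),
\]
and for $\sel\in N$ we have $\ell_G(\sel,\xx)=2$ if and only if $\xx=\mathbf 2$.

With an application of a rule to $G$ along $\eta$ we associate the operation $f(\sel,\xx,u)$ given by the table for $\sigma$ at $(\sel,\xx_\eta,u,\ell_G(\sel,\xx),2)$, with the requirements disregarded. Let $f_G$ be the operation associated with the application of $r_*$. It is computable from $G$ and does not depend on $\cl R$.

\begin{lemma}\label{lower4}
If $\cl R$ refutes $G$, then $f_G\in[\Theta(\cl R)]$.
\end{lemma}

\begin{proof}
Call $p(\sel,\xx,z)$ a \emph{witness} for $G$ if $p(t_3,\xx,2)=0$ for all $\xx$, and $p(\sel,\xx,2)=2$ in each of the following cases: $\sel\in N$ and $\xx=\mathbf 2$; $\sel=t_1$; $\sel=w_i$ and $\xx\in X_i(G)$. The operation $\beta\in[\Theta(\cl R)]$, with dummy variables added, is a witness for $\bot$. The operation $f$ associated with any application to $G$ is a witness for $G$.

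Suppose that the result $G^+$ of this application has a witness $p\in[\Theta(\cl R)]$. We claim that $f$ is defined by the system
\begin{gather*}
z\doteq\sigma\bigl(\sel,\xx_\eta,u,\ell_G(\sel,\xx),p(\sel,\xx,u,z)\bigr),\\
\hat\pi_w(\sel,u,\ell_G(\sel,\xx),z)=0\qquad(w\in N),
\end{gather*}
where the constant $0$ is $\nu\circ\hat\alpha$.

If $\sel\notin N$, then the equations in the second line hold and the value of $\sigma$ does not depend on $p$. So $z=f(\sel,\xx,u)$ is the only candidate. The requirements on $p$ arise only when this value is $2$. All requirements then follow from Lemma~\ref{rows} and the properties of $\ell_G$ and $p$.

If $\sel\in N$ and $u=\ell_G(\sel,\xx)=2$, then $\xx=\mathbf 2$. The second line forces $z=2$, which is a solution. In the remaining cases with $\sel\in N$, the only solution is $z=0$. This proves the claim.

By induction on the length of a refutation, every graph refuted by $\cl R$ has a witness in $[\Theta(\cl R)]$. The result of applying $r_*$ to $G$ is such a graph, so the claim gives $f_G\in[\Theta(\cl R)]$.
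\end{proof}

\begin{lemma}\label{upper4}
If $\cl R$ has a model $\Gamma$ containing $G$, then $f_G\notin[\Theta(\cl R)]$.
\end{lemma}

\begin{proof}
Let $T=N\cup\{t_1,t_2,t_3\}\cup\Row(\Gamma)$. Define $\varepsilon=(\varepsilon_1,\dots,\varepsilon_r)\colon T\to\{2,3\}^r$ by sending a row $(i,J)$ to $w_i$ and every other point to itself. For a vertex $v$ of $\Gamma$, let $\delta_v\colon T\to\{2,3\}$ take the value $3$ exactly at $t_3$ and at the rows $(i,J)$ with $v\in J$.

A function $T\to A$ is \emph{marked} if it is $\kappa\circ\varepsilon_j$ or $\kappa\circ\delta_v$ with $\kappa\in U$. It is \emph{plain} if it has no values in $\Delta$, and \emph{full} if it equals $2$ on $N\cup\Row(\Gamma)$. A marked function is never full, and a marked function that equals $2$ on $N$ is one of the $\delta_v$.

A map $\xi\colon T\to A^n$ is \emph{admissible} if each component is marked or plain. A \emph{variant} of $\xi$ is an admissible $\zeta$ that agrees with $\xi$ on $N$ and satisfies $\zeta_j=\xi_j$ whenever $\xi_j$ is marked.

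\begin{clm}\label{rigid}
If $\xi\colon T\to A^r$ is admissible and maps every point of $N$ to a world, then $\xi=\varepsilon$.
\end{clm}

At the point $\{j\}$ some component of $\xi$ has value $3$, so it is of the form $\kappa\circ\varepsilon_j$. As this holds for all $j$, we have $\xi_i=\kappa_i\circ\varepsilon_{\theta(i)}$ for a permutation $\theta$. At the other one-element sets $\xi_i$ must equal $2$, so $\xi_i=\varepsilon_{\theta(i)}$. Now $\theta^{-1}$ maps every edge in $N$ to a two-element world, that is, to an edge. Hence $\theta$ is the identity.

\medskip

Call an $n$-ary operation $f$ \emph{flat} if it has no values in $\Delta$, vanishes on $\{0,1,2\}^n$ and on $(\{0\}\cup\Delta)^n$, and satisfies the following condition.
\begin{enumerate}
\item[(F)] If $\xi$ is admissible and $f\circ\xi$ is full, then $f(\xi(t_1))\ne2$, and $f\circ\zeta$ is full for every variant $\zeta$ of $\xi$.
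\end{enumerate}
Let $\cl S$ consist of the operations $\kappa(x_j)$ with $\kappa\in U$ and the flat operations. As before, an operation is \emph{coded} if it results from substituting members of $\cl S$ into a code. Let $\cl C$ consist of the $\kappa(x_j)$ and the flat $f$ such that, for every admissible $\xi$,
\begin{itemize}
\item if $f\circ\xi$ equals $1$ on $N$, then $f$ is coded, and
\item if $f\circ\xi$ equals $2$ on $N$, then $\iota\circ f$ is coded.
\end{itemize}

Tuples of members of $\cl S$ send admissible maps to admissible maps and variants to variants. They also preserve $\{0,1,2\}$ and $\{0\}\cup\Delta$. Hence substituting members of $\cl S$ into a flat operation gives a flat operation. If $f$ is flat, then so is $\kappa\circ f$, since $\rho\circ f$ equals $2$ exactly where $f$ does, while $\iota\circ f$ and $\nu\circ f$ omit $2$. Thus $\cl S$ is a clone. It follows that substituting members of $\cl S$ into a flat member of $\cl C$ gives a member of $\cl C$. Using $\iota\circ\rho=\iota$, we see that $\cl C$ is also closed under $f\mapsto\kappa\circ f$, so $\cl C$ is a clone.

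Every world has entries $2$ and $3$, so codes vanish on $\{0,1,2\}^n$ and on $(\{0\}\cup\Delta)^n$. If $\hat\varphi\circ\xi$ is nowhere zero on $N$, then by Claim~\ref{rigid} the first $r$ components of $\xi$ form $\varepsilon$. Since there are no requirements at worlds in $N$, the function $\hat\varphi\circ\xi$ then omits the value $2$ on $N$. Therefore $\Theta(\cl R)\subseteq\cl C$.

On the other hand, $f_G\notin\cl S$. It has no values in $\Delta$, and for $\xi=(\varepsilon,(\delta_v)_{v\in V(G)},2)$ the function $f_G\circ\xi$ is full and equals $2$ at $t_1$.

It remains to prove that $\cl C$ is implicitly closed. Let $h$ be an $n$-ary operation defined by a system (\ref{system}) with sides in $\cl C$. We may assume that $h$ is not of the form $\kappa(x_j)$.

\begin{clm}\label{shape4}
There is a flat $g\in\cl C$ such that
\[
\text{{\rm(a)} $h=g(\xx,h)$,\qquad or\qquad{\rm(b)} $h=\rho\circ h$ and $\iota\circ h=g(\xx,h)$.}
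\]
Moreover, $h$ has no values in $\Delta$, and vanishes on $\{0,1,2\}^n$ and on $(\{0\}\cup\Delta)^n$.
\end{clm}

Call an equation \emph{pure} if both sides have the form $\kappa(z)$, and \emph{mixed} if exactly one does. At $\xx=(0,\dots,0)$ all sides not of this form vanish for every $z$. So the solution there is $z=0$, and each of $z=1,2,3$ violates a pure or a mixed equation.

The value $1$ can only violate an equation $z=g$. If this equation is mixed, then $h=g(\xx,h)$. If it is pure, then $h$ omits the value $1$, that is, $h=\rho\circ h$; suppose that this is the case. The value $3$ satisfies all pure equations, so there is a mixed equation $\kappa(z)=g$. If $h$ omits $2$, then $h=\kappa\circ h=g(\xx,h)$. If $h$ takes the value $2$, then $2$ satisfies all pure equations, so there is a mixed equation $\kappa(z)=g$ with $\kappa(2)\ne0$. It gives $h=g(\xx,h)$ or $\iota\circ h=g(\xx,h)$.

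We check that $g$ is flat. Otherwise $g=\kappa(x_j)$. The equality $h=\kappa(x_j)$ was excluded. If $\iota\circ h=\kappa(x_j)$ and $h$ takes the value $2$, then $\kappa$ takes the value $1$ and omits $2$. Then $\kappa=\iota$ and $h=\rho(x_j)$, which was excluded as well.

Since $g$ is flat, $h$ has no values in $\Delta$. Setting $x_j=3$ and all other $x_i=0$, we see that a side $\kappa(x_j)$ can only stand opposite a side $\kappa'(x_j)$. Such an equation does not restrict $z$. All other sides vanish at $(\xx,0)$ if $\xx$ lies in $\{0,1,2\}^n$ or in $(\{0\}\cup\Delta)^n$. So $h(\xx)=0$ for these $\xx$, and Claim~\ref{shape4} is proved.

\medskip

If $\xi$ is admissible and $\zeta$ is a variant of $\xi$, then $(\xi,h\circ\xi)$ is admissible and has the variant $(\zeta,h\circ\zeta)$. In case (a), condition (F) therefore passes from $g$ to $h$. Then $h\in\cl S$, and so $h=g(\xx,h)\in\cl C$.

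In case (b), $h$ has its values in $\{0,2\}$. If there is no admissible $\xi$ with $h\circ\xi$ equal to $2$ on $N$, then $h\in\cl C$ trivially. Otherwise $g\circ(\xi,h\circ\xi)$ equals $1$ on $N$ for some admissible $\xi$, so $g$ is coded, say by the scheme $\varphi$. We again name the substituted members of $\cl S$ after the variables $\sel,\yy,u,\ell,p$ they replace. For \emph{every} $\xx\in A^n$, the scheme $\varphi$ is defined at their values at $(\xx,h(\xx))$, and its value there is $h(\xx)$. Once (F) is proved for $h$, the operation $\iota\circ h=g(\xx,h)$ is coded and $h\in\cl C$. So the next claim finishes the proof.

\begin{clm}\label{flat4}
In this situation $h$ satisfies {\rm(F)}.
\end{clm}

Let $\xi$ be admissible with $h\circ\xi$ full, and write $\bar f=f\circ(\xi,h\circ\xi)$ for $f\in\cl S$. If $\bar f$ is marked, then $f=\kappa(x_j)$ with $\xi_j$ marked, so $\bar f$ does not change when $\xi$ is replaced by a variant. If $\bar f$ is full, then one of the following holds:
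\begin{equation}\label{three}
\text{$f$ is flat;}\qquad\bar f=h\circ\xi;\qquad\text{$f\in\{x_j,\rho(x_j)\}$ with $\xi_j$ plain.}
\end{equation}

By Claim~\ref{rigid} we have $\bar\sel=\varepsilon$. Hence $\varphi$ is neither $\beta$ nor $\pi_w$, and for $\varphi=\alpha$ the conclusion of (F) is clear.

Let $\varphi$ be $\lambda$ or $\sigma$. Then $\bar\ell$ is full. Further, $\bar\yy$ equals $\mathbf 2$ on $N$ and lies in $X_i(H)$ at each row $(i,J)$. Each $\bar y_v$ thus takes the value $3$ at the row given by the colour of $v$. So it is marked, and equals $\delta_{\eta(v)}$ for a vertex $\eta(v)$ of $\Gamma$. By Lemma~\ref{rows}(i), $\eta\colon H\to\Gamma$ is a homomorphism.

We apply (\ref{three}) to $\ell$. The second alternative contradicts the table at $t_2$. In the third, replace the $j$-th entry of the tuple $\xi(t_1)$ by $2$. At the new tuple we still have $\sel=t_1$, but $\ell=2$, which violates a requirement. Hence $\ell$ is flat, and $\bar\ell$ remains full for every variant of $\xi$. For $\varphi=\lambda$ the conclusion of (F) now follows from the table.

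Let $\varphi=\sigma$. We show that
\begin{equation}\label{unmarked}
\text{$\bar u$ is not marked, for any admissible $\xi$ such that $h\circ\xi$ is full.}
\end{equation}
Otherwise $\bar u=\delta_v$ for some $v$, since $\bar u$ equals $2$ on $N$. At every row $(i,J)$ where $\bar u=3$, the table gives $(\bar\yy,\bar u)\in X_i(H^+)$. In particular $H^+\ne\bot$, and its new vertex has the colour of $v$. At the rows where $\bar u=2$, the same membership therefore follows from $\bar\yy\in X_i(H)$. The table and the requirements now show that $\bar p$ is full, that $\bar p(t_1)=2$, and that $\bar p(t_3)=0$ while $h(\xi(t_3))=2$.

This rules out the first two alternatives of (\ref{three}) for $p$. In the third, replace the $j$-th entry of $\xi(t_3)$ by $2$. At the new tuple we have $\sel=t_3$, $u=3$ and $p=2$, which violates a requirement. This proves (\ref{unmarked}).

So $\bar u$ is plain, and by the table it is full. We apply (\ref{three}) to $u$. The second alternative contradicts the table at $t_3$. In the third, use the fact that $\Gamma$ is a model to extend $\eta$ to $H^+$, and let $v$ be the image of the new vertex. Replacing $\xi_j$ by $\delta_v$ gives a variant $\zeta$ of $\xi$, since both functions equal $2$ on $N$. For $\zeta$, the functions $\bar\sel$ and $\bar\yy$ are unchanged, $\bar\ell$ is full, and $\bar u=\delta_v$. By Lemma~\ref{rows}(i) and the table, $h\circ\zeta$ is full. This contradicts (\ref{unmarked}).

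Therefore $u$ is flat. By (F) for $u$ we have $\bar u(t_1)\ne2$, and so $h(\xi(t_1))=0$. For every variant $\zeta$, both $\bar u$ and $\bar\ell$ remain full, so $h\circ\zeta$ equals $2$ on $\Row(\Gamma)$. On $N$ it agrees with $h\circ\xi$. Hence $h\circ\zeta$ is full. This proves Claim~\ref{flat4} and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-four}]
By Lemmas~\ref{machine}, \ref{lower4} and~\ref{upper4},
\[
n\in K\iff f_{G_n}\in[\Theta(\cl M)]\iff f_\emptyset\in[\Theta(\cl M\cup\{r_n\})],
\]
where $\emptyset$ is the empty graph. The sets $\Theta(\cl M)$ and $\Theta(\cl M\cup\{r_n\})$ are finite, and all objects involved are computable from $n$. Together with Proposition~\ref{basic}(i), the first equivalence proves (i) and the second proves (ii).
\end{proof}

\end{document}
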